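\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corol}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\eps}{\epsilon}

\title{The MIMOME Channel at Finite Blocklength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M^*$ be the largest number of messages that can be sent in $n$ uses of the multi-antenna Gaussian wiretap (MIMOME) channel with error probability $\eps$ and total variation leakage $\delta$. We determine $\log M^*$ to within $O(\log n)$ for every channel and all fixed $\eps,\delta\in(0,1)$ with $\eps+\delta\neq1$. Our main expansion is uniform over $\eps+\delta<1$, with remainder $O(\log[n/(\eps\delta(1-\eps-\delta))])$. It thus sharpens the secrecy capacity theorem to a strong converse, an exact second-order rate, and a moderate deviations law. The second-order rate was open even with one antenna at each terminal. The converse uses reverse hypercontractivity to show that almost every codeword pays separately for reliability and for secrecy. We also find the first two terms of $\log M^*$ when only the expected power is constrained.
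\end{abstract}

\section{Introduction}

In the wiretap channel of Wyner~\cite{wyner}, a sender must deliver a message to one terminal while hiding it from another. Csisz\'ar and K\"orner~\cite{ck} found the highest possible rate, the secrecy capacity, for discrete channels. The Gaussian model with an antenna array at each terminal is called the MIMOME channel. Khisti and Wornell~\cite{kw} identified its secrecy capacity $C$ as a saddle value and showed that a Gaussian input attains it. Other proofs were given by Oggier and Hassibi~\cite{oh} and by Liu and Shamai~\cite{ls}.

The capacity does not tell us which rates are possible at a given blocklength $n$, error probability $\eps$ and leakage $\delta$. Without an eavesdropper, this question is answered by the normal approximation~\cite{hayashi09,ppv}. Here we take it up for the channel of~\cite{kw}, whose matrices are arbitrary, fixed and publicly known.

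Our main result is that the optimal number of messages satisfies $\log M^*=nC-\sqrt n\,\Lambda(\eps,\delta)$ up to a logarithmic remainder, for an explicit function $\Lambda$. The converse has three steps. We replace the receiver by a stronger one of which the eavesdropper is a \emph{strictly} degraded version. We then use reverse hypercontractivity to show that, given the codeword, the two terminals cannot have their favorable noise events on disjoint parts of the probability space. Finally we average the resulting constraint over the code. We leave open the constant in the remainder, and the line $\eps+\delta=1$, across which the first-order term jumps.

Strong converses for discrete wiretap channels appear in~\cite{tb,htw,gw,tw}. The closest work is that of Yang, Schaefer and Poor~\cite{ysp}, who built on~\cite{yag,htw} to bound the second-order rate of discrete and scalar Gaussian wiretap channels. They found the exact rate for semi-deterministic channels and described closing the gap in general as very difficult. Their bounds are still the benchmark in~\cite{lb}, and we know of no matching pair for a Gaussian wiretap channel with a nontrivial eavesdropper. Among our tools, channel enhancement comes from~\cite{wss,ls}, and uniqueness of the optimal covariance is known~\cite{mukherjee}. Reverse hypercontractivity was developed as a converse technique by Liu, van Handel and Verd\'u~\cite{lvv}, who used it to strengthen Fano's inequality; we use it in a different way. Random switching between codes to trade error against leakage appears in~\cite{ysp,gw}. Tan~\cite{tan26} recently obtained the second-order region of the scalar Gaussian broadcast channel, without secrecy, by other methods.

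\section{Channel Model}

Over $n$ channel uses the sender transmits $X\in\mathbb C^{n_t\times n}$. The receiver and the eavesdropper observe
\begin{equation}
Y_r=H_rX+Z_r,\qquad Y_e=H_eX+Z_e,
\end{equation}
where $H_r\in\mathbb C^{n_r\times n_t}$ is nonzero, $H_e\in\mathbb C^{n_e\times n_t}$, and each noise matrix has i.i.d.\ $\CN(0,1)$ entries. A code consists of a message $w$ uniform on $\{1,\dots,M\}$, a stochastic encoder, and a decoder $\hat w(Y_r)$. Until Section~\ref{sec:expected} we require $\|X\|^2\le nP$ almost surely, where $\|\cdot\|$ is the Frobenius norm. The \emph{average} criterion is
\begin{equation}
\Pr(\hat w\ne w)\le\eps,\qquad \TV(P_{wY_e},P_wP_{Y_e})\le\delta,
\end{equation}
where $\TV$ is total variation distance. The stronger \emph{maximal} criterion is
\begin{equation}
\max_i\Pr(\hat w\ne i\mid w=i)\le\eps,\qquad \max_{i,j}\TV(P_{Y_e|w=i},P_{Y_e|w=j})\le\delta.
\end{equation}
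Let $M^*(n,\eps,\delta)$ be the largest feasible $M$. Our converses assume only the average criterion and our codes meet the maximal one, so every result holds for both.

Logarithms are natural, and $\phi$ and $Q$ are the standard normal density and tail function. For $A,K\succeq0$, let $\mu_j$ be the eigenvalues of $K^{1/2}AK^{1/2}$ and put
\begin{equation}
I_A(K)=\sum_j\log(1+\mu_j),\qquad V_A(K)=\sum_j\Bigl(1-\frac1{(1+\mu_j)^2}\Bigr).
\end{equation}
Both are smooth in $K$, and $V_A\le2I_A$. We write $I_r,V_r$ when $A=A_r\triangleq H_r^\dagger H_r$ and $I_e,V_e$ when $A=A_e\triangleq H_e^\dagger H_e$. With $R_-=I_r-I_e$ and $\cK_P=\{K\succeq0:\tr K\le P\}$, the secrecy capacity~\cite{kw} and the ordinary capacity are
\begin{equation}
C=\max_{K\in\cK_P}R_-(K),\qquad C_0=\max_{K\in\cK_P}I_r(K).
\end{equation}
Note that $C=0$ if and only if $A_r\preceq A_e$. When $C>0$ the first maximizer $\bar K$ is unique (Lemma~\ref{lem:enh}). The second is the water-filling covariance $K_0$. Set
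\begin{equation}
\sigma_r^2=V_r(\bar K),\qquad\sigma_e^2=V_e(\bar K),\qquad\sigma_0^2=V_r(K_0).
\end{equation}

\section{MIMOME Secrecy Rate at Finite Blocklength}

The theorem below treats every channel on which secrecy is possible but not free. The two extremes $C=0$ and $C=C_0$ are simpler and are covered in Section~\ref{sec:rest}.

\begin{thm}\label{thm:main}
Suppose that $0<C<C_0$. There is a constant $c$, depending only on $H_r$, $H_e$ and $P$, such that for all $n\ge1$ and all $\eps,\delta>0$ with $\eps+\delta<1$,
\begin{equation}\label{eq:main}
\Bigl|\log M^*(n,\eps,\delta)-nC+\sqrt n\,\Lambda(\eps,\delta)\Bigr|\le c\log\frac{n}{\eps\,\delta\,(1-\eps-\delta)},
\end{equation}
where
\begin{equation}\label{eq:Lambda}
\Lambda(\eps,\delta)=\inf_{0<v\le\delta}\left[\sigma_rQ^{-1}\!\Bigl(\eps\,\frac{1-v}{1-\delta}\Bigr)+\sigma_eQ^{-1}(v)\right].
\end{equation}
\end{thm}

\subsection{Connection with the Yang--Schaefer--Poor Bounds}

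For the scalar channel and fixed $\eps,\delta$, the bounds of~\cite{ysp} read
\begin{equation}\label{eq:ysp}
\sigma_cQ^{-1}(\eps+\delta)-o(1)\le\frac{nC-\log M^*}{\sqrt n}\le\sigma_rQ^{-1}(\eps)+\sigma_eQ^{-1}(\delta)+o(1),
\end{equation}
where $\sigma_c^2$ is the variance of a conditional information density. The right side is the value of the bracket in~\eqref{eq:Lambda} at $v=\delta$. We can say exactly when this choice is optimal.

\begin{corol}\label{cor}
Suppose that $0<C<C_0$ and $\sigma_e>0$. Let $a=Q^{-1}(\eps)$ and $b=Q^{-1}(\delta)$. Then $\Lambda(\eps,\delta)=\sigma_ra+\sigma_eb$ if
\begin{equation}\label{eq:cond}
\sigma_e(1-\delta)\phi(a)\ge\sigma_r\,\eps\,\phi(b),
\end{equation}
and $\Lambda(\eps,\delta)<\sigma_ra+\sigma_eb$ otherwise. In particular, if $\eps_n\le1/2$, $\delta_n\to0$ and $\log(1/(\eps_n\delta_n))=o(n)$, then
\begin{equation}\label{eq:md}
nC-\log M^*(n,\eps_n,\delta_n)=(1+o(1))\sqrt n\,\bigl[\sigma_rQ^{-1}(\eps_n)+\sigma_eQ^{-1}(\delta_n)\bigr].
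\end{equation}
\end{corol}

The proof is in Section~\ref{sec:avg}. For example, with $\eps\le1/2$ fixed and $\delta=\exp(-\sqrt n)$, the backoff from $nC$ is asymptotic to $\sqrt2\,\sigma_en^{3/4}$. A converse that depends only on $\eps+\delta$ cannot detect this cost.

\subsection{Structure of the Optimal Codes}

The parameter $v$ in~\eqref{eq:Lambda} describes a mixture of two codes. With probability $\pi=(1-\delta)/(1-v)$ the sender uses a wiretap code with covariance $\bar K$, leakage $v$ and error probability $\eps/\pi$. Otherwise it sends the message unprotected, with covariance $K_0$, and the receiver almost never errs because $C<C_0$. Condition~\eqref{eq:cond} says that the second code is not needed. At the other extreme, if $\sigma_e=0$, the whole leakage budget goes to the second code and $\Lambda=\sigma_rQ^{-1}(\eps/(1-\delta))$.

\section{Proof of Theorem~\ref{thm:main}}

Sections~\ref{sec:enh} and~\ref{sec:gauss} collect two preliminary lemmas. The heart of the proof is Section~\ref{sec:codeword}, which bounds $M$ in terms of the error and leakage of a single codeword. Section~\ref{sec:avg} averages this bound, and Section~\ref{sec:ach} constructs matching codes.

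Throughout, $0<\eta\le1/(8n)$ and $\ell=\log(1/\eta)$, so that $|Q^{-1}(u)|\le\sqrt{2\ell}$ for $u\in[\eta,1-\eta]$. We fix a power ceiling $P'\ge P$; for Theorem~\ref{thm:main}, $P'=P$. The letter $c$ denotes a positive constant that may change from line to line. It depends only on the fixed matrices and on $P$ and $P'$.

\subsection{A Strictly Degraded Enhancement}\label{sec:enh}

For a matrix $\tilde A$ we write $\tilde I=I_{\tilde A}$ and $\tilde V=V_{\tilde A}$.

\begin{lemma}\label{lem:enh}
Suppose that $C>0$ and let $\bar K$ maximize $R_-$ over $\cK_P$. Then $\tr\bar K=P$, and there are $\lambda,c_0>0$ and a matrix $\tilde A$ such that
\begin{equation}\label{eq:enh}
\tilde A\succeq A_r,\qquad\tilde A\succ A_e,\qquad\bar K^{1/2}\tilde A\bar K^{1/2}=\bar K^{1/2}A_r\bar K^{1/2},
\end{equation}
and, for all $K\in\cK_{P'}$,
\begin{equation}\label{eq:quad}
R_-(K)\le\tilde I(K)-I_e(K)\le C+\lambda(\tr K-P)-c_0\|K-\bar K\|^2.
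\end{equation}
Moreover, $\bar K$ is unique, $\sigma_r>\sigma_e$, $dC/dP=\lambda$, and $R_-(t\bar K)=C+\lambda P(t-1)+O((t-1)^2)$.
\end{lemma}

The proof is in Appendix~\ref{app:enh}. The strict inequality $\tilde A\succ A_e$ is essential below. The lemma also applies with $H_e=0$, where it concerns $C_0$ and $K_0$. We write $\lambda_0=dC_0/dP$.

\subsection{Gaussian Approximation}\label{sec:gauss}

For a channel $Y=HX+Z$, let $q_K$ be the output density when the columns of $X$ are i.i.d.\ $\CN(0,K)$, and let $\imath_K(x;y)=\log[p(y|x)/q_K(y)]$.

\begin{lemma}\label{lem:gauss}
Let $A=H^\dagger H$, $K\in\cK_{P'}$ and $\|xx^\dagger/n-K\|\le P'/n$. Then $Y=Hx+Z$ can be coupled with a standard normal variable $\xi$ so that
\begin{equation}
\Pr\Bigl(\bigl|\imath_K(x;Y)-nI_A(K)-\sqrt{nV_A(K)}\,\xi\bigr|>c\ell\Bigr)\le\eta/2.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:gauss}. No lower bound on $V_A(K)$ is required.

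\subsection{A Converse for Individual Codewords}\label{sec:codeword}

We use Borell's reverse hypercontractive inequality in its two-function form.

\begin{fact}[\cite{borell}; see also~\cite{mos}]\label{fact:borell}
Let $Z,Z'$ be independent standard Gaussian vectors, let $0<\rho<1$, and put $Z_\rho=\rho Z+\sqrt{1-\rho^2}\,Z'$. For measurable $f,g\ge0$,
\[
\E[f(Z)g(Z_\rho)]\ge\bigl(\E[f(Z)^{1-\rho}]\;\E[g(Z)^{1-\rho}]\bigr)^{1/(1-\rho)}.
\]
\end{fact}

Fix a code, with no assumption on its power. Let $p(\cdot)$, $p(\cdot|w)$ and $p(\cdot|x)$ denote the output densities that it induces; all are positive. To each message--codeword pair we attach a conditional error probability and a conditional leakage,
\begin{equation}
\alpha(w,x)=\Pr(\hat w\ne w\mid w,x),\qquad
\beta(w,x)=\Pr\bigl(p(Y_e|w)>p(Y_e)/\eta\bigm|w,x\bigr).
\end{equation}
The event defining $\beta$ has probability at most $\eta$ under $P_wP_{Y_e}$. Hence the average criterion gives
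\begin{equation}\label{eq:means}
\E\alpha\le\eps,\qquad\E\beta\le\delta+\eta.
\end{equation}
Call a pair \emph{active} if $\|x\|^2\le nP'$ and $\max(\alpha,\beta)\le1-4\eta$. Whenever these quantities are defined, put
\begin{equation}
a=Q^{-1}(\alpha+3\eta),\qquad b=Q^{-1}(\beta+3\eta).
\end{equation}
For an active pair, $|a|,|b|\le\sqrt{2\ell}$. Let $\mathcal N\subset\cK_{P'}$ be a $P'/n$-net with $|\mathcal N|\le(3n)^{n_t^2}$. For $\|x\|^2\le nP'$, let $K(x)$ be a point of $\mathcal N$ nearest to $xx^\dagger/n$.

\begin{lemma}\label{lem:codeword}
Let $\tilde A\succeq A_r$ and $\tilde A\succ A_e$. Outside an exceptional set of pairs of probability at most $\eta$, every active pair satisfies, with $K=K(x)$,
\begin{equation}\label{eq:codeword}
\log M\le n\bigl[\tilde I(K)-I_e(K)\bigr]-\sqrt{n\tilde V(K)}\,a-\sqrt{nV_e(K)}\,b+c\ell.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Coupling.} Let $Y=\tilde A^{1/2}X+Z$, with i.i.d.\ $\CN(0,1)$ noise. The output $Y_r$ can be simulated by multiplying $Y$ by the contraction $H_r\tilde A^{-1/2}$ and adding independent noise. Let $T(w|y)$ be the probability that this simulation, followed by the decoder, outputs $w$. Then $1-\alpha=\E[T(w|Y)\mid w,x]$.

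The matrix $\Phi=H_e\tilde A^{-1/2}$ has operator norm at most some $\rho\in(0,1)$. Since $\alpha$ and $\beta$ depend only on the marginal channels, we may take $Y_e$ to be $\Phi Y$ plus independent noise with column covariance $\bI-\Phi\Phi^\dagger$. Then $w\to X\to Y\to Y_e$ is a Markov chain. Denote its last kernel by $k$.

The pair $(Z,Z_e)$ has the same law as $(Z,\rho^{-1}\Phi Z_\rho+Z'')$, where $Z''$ is independent with column covariance $\bI-\rho^{-2}\Phi\Phi^\dagger$. Given sets $S$ and $S'$, apply Fact~\ref{fact:borell} to $f=1_S$ and $g(z)=\Pr(\rho^{-1}\Phi z+Z''\in S')$. Since $g^{1-\rho}\ge g$,
\begin{equation}\label{eq:rhc}
\Pr(Z\in S,\,Z_e\in S')\ge\bigl[\Pr(Z\in S)\Pr(Z_e\in S')\bigr]^{1/(1-\rho)}.
\end{equation}

\emph{Two events.} Define
\[
\mathcal A=\bigl\{p(Y|w)\ge\tfrac12\eta^2Mp(Y)\bigr\},\qquad\mathcal B=\bigl\{p(Y_e|w)\le p(Y_e)/\eta\bigr\}.
\]
By definition $\Pr(\mathcal B\mid w,x)=1-\beta$. As in the Verd\'u--Han lemma~\cite{vh},
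\[
\E\bigl[T(w|Y)1_{\mathcal A^c}\bigr]\le\frac{\eta^2}2\sum_w\int p(y)T(w|y)\,dy\le\frac{\eta^2}2.
\]
By Markov's inequality, outside a set of pairs of probability $\eta/2$,
\begin{equation}\label{eq:good1}
\Pr(\mathcal A\mid w,x)\ge1-\alpha-\eta.
\end{equation}

\emph{A moment bound.} For $K\in\mathcal N$ let
\[
U'=\frac{p(Y|w)\,p(Y_e|X)}{p(Y|X)\,p(Y_e|w)},\qquad U_K=\frac{q_K(Y)\,p(Y_e)}{p(Y)\,q_K(Y_e)}.
\]
The kernel $k$ maps each of $p(y|w)$ and $q_K(y)$ to the corresponding density of $Y_e$. Therefore
\begin{align*}
\E[U'\mid w,x]&=\iint p(y|w)k(z|y)\frac{p(z|x)}{p(z|w)}\,dy\,dz=1,\\
\E U_K&=\iint q_K(y)k(z|y)\frac{p(z)}{q_K(z)}\,dy\,dz=1.
\end{align*}
Put $U=U'U_{K(X)}$ if $\|X\|^2\le nP'$, and $U=0$ otherwise. Since $U\le U'\sum_{K}U_K$, the Cauchy--Schwarz inequality gives $\E\sqrt U\le\sqrt{|\mathcal N|}$. Hence, outside another set of pairs of probability $\eta/2$,
\begin{equation}\label{eq:good2}
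\E\bigl[\sqrt U\bigm|w,x\bigr]\le2\sqrt{|\mathcal N|}/\eta.
\end{equation}
Regrouping the factors of $U$, with $K=K(x)$,
\begin{equation}\label{eq:logU}
\log U=\log\frac{p(Y|w)}{p(Y)}-\log\frac{p(Y_e|w)}{p(Y_e)}-\imath_K(x;Y)+\imath_K(x;Y_e).
\end{equation}

\emph{Decoupling.} Condition on an active pair that satisfies~\eqref{eq:good1} and~\eqref{eq:good2}. By Lemma~\ref{lem:gauss}, the events
\begin{align*}
\mathcal A'&=\Bigl\{\imath_K(x;Y)\le n\tilde I(K)-\sqrt{n\tilde V(K)}\,a+c\ell\Bigr\},\\
\mathcal B'&=\Bigl\{\imath_K(x;Y_e)\ge nI_e(K)+\sqrt{nV_e(K)}\,b-c\ell\Bigr\}
\end{align*}
have probabilities at least $\alpha+2\eta$ and $\beta+2\eta$, respectively. So $\mathcal A\cap\mathcal A'$ and $\mathcal B\cap\mathcal B'$ each have probability at least $\eta$. The first is determined by $Z$ and the second by $Z_e$. By~\eqref{eq:rhc}, they occur together with probability at least $\eta^{2/(1-\rho)}$. When they do, \eqref{eq:logU} gives
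\[
\log U\ge u\triangleq\log M-n\bigl[\tilde I(K)-I_e(K)\bigr]+\sqrt{n\tilde V(K)}\,a+\sqrt{nV_e(K)}\,b-c\ell.
\]
Now~\eqref{eq:good2} yields $\exp(u/2)\,\eta^{2/(1-\rho)}\le2\sqrt{|\mathcal N|}/\eta$. Thus $u\le c\ell$, which is~\eqref{eq:codeword}.
\end{proof}

Next we eliminate the covariance from~\eqref{eq:codeword}. Write $b^-=\max(-b,0)$ and $\gamma=1+\sqrt{2\ell}$, and define
\begin{equation}
\psi(b)=\begin{cases}\sigma_eb,&\sigma_e>0,\\-\sigma_r(b^-)^2/(2\gamma),&\sigma_e=0.\end{cases}
\end{equation}

\begin{claim}\label{claim}
Suppose that $C>0$. Outside a set of probability $\eta$, every active pair satisfies
\begin{equation}\label{eq:A}
\log M\le nC+\lambda(\|x\|^2-nP)-\sqrt n\,[\sigma_ra+\psi(b)]+c\ell.
\end{equation}
For any $C$, outside a set of probability $\eta$, every pair with $\|x\|^2\le nP'$ and $\alpha\le1-4\eta$ satisfies
\begin{equation}\label{eq:B}
\log M\le nC_0+\lambda_0(\|x\|^2-nP)-\sqrt n\,\sigma_0a+c\ell.
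\end{equation}
\end{claim}

\begin{proof}
Use Lemma~\ref{lem:codeword} with the matrix $\tilde A$ of Lemma~\ref{lem:enh}, and let $D=\|K-\bar K\|$. Since $\tilde V$ is Lipschitz on $\cK_{P'}$ and $\tilde V(\bar K)=\sigma_r^2>0$, we have $|\tilde V(K)^{1/2}-\sigma_r|\le cD$. If $\sigma_e>0$, then likewise $|V_e(K)^{1/2}-\sigma_e|\le cD$. If $\sigma_e=0$, then $V_e(K)\le cD$, and
\[
-\sqrt{V_e(K)}\,b\le\frac{\sigma_r(b^-)^2}{2\gamma}+\frac{\gamma V_e(K)}{2\sigma_r}\le-\psi(b)+c\sqrt\ell\,D.
\]
In both cases, replacing the two square-root terms of~\eqref{eq:codeword} by $-\sqrt n\,[\sigma_ra+\psi(b)]$ costs at most $c\sqrt{n\ell}\,D$. This is at most $c_0nD^2+c\ell$. Now~\eqref{eq:quad} and $|n\tr K-\|x\|^2|\le c$ give~\eqref{eq:A}.

For~\eqref{eq:B}, apply~\eqref{eq:A} to the same code with $H_e$ replaced by $0$. This leaves $\alpha$ unchanged and makes $\beta=0$, so that $b>0$ and $\psi(b)=0$.
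\end{proof}

\begin{remark}
The converse of~\cite{kw}, which assumes $\eps\to0$, $I(w;Y_e)=o(n)$ and $\E\|X\|^2\le nP$, is also contained in~\eqref{eq:A}. Indeed $\E\beta\le(I(w;Y_e)+1)/\ell$, so we can choose $\ell=o(n)$ with $\E\beta\to0$. Taking $P'=2P$, some active nonexceptional pair then has $\|x\|^2\le nP+o(n)$, and so $\log M\le nC+o(n)$.
\end{remark}

\subsection{Averaging over the Code}\label{sec:avg}

Let $m=\min(\eps,\delta,1-\eps-\delta)$. For the rest of this section take $\eta=m^2/(20n)$, so that $\ell$ is at most a constant times the logarithm in~\eqref{eq:main}. We first note that
\begin{equation}\label{eq:stable}
|\Lambda(\eps,\delta)|\le c\sqrt\ell,\qquad|\Lambda(\eps',\delta')-\Lambda(\eps,\delta)|\le c/n\quad\text{if }|\eps'-\eps|,|\delta'-\delta|\le5\eta.
\end{equation}
To see this, write $v=\delta u$ in~\eqref{eq:Lambda}, with $0<u\le1$. The first argument of $Q^{-1}$ lies in $[m,1-m]$. The second is at most $1-m$, and at least $m$ when $u=1$. This gives the first bound. The first argument has partial derivatives in $\eps$ and $\delta$ of size at most $1/m$, and $|(Q^{-1})'(t)|\le2/\min(t,1-t)$. So the bracket in~\eqref{eq:Lambda} has partial derivatives of size at most $c/m^2$, uniformly in $u$. Moving $\eps$ and $\delta$ by at most $5\eta$ reduces $m$ by at most half, and the second bound follows.

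Let $s=(nC-\log M+c\ell)/\sqrt n$, with $c$ as in~\eqref{eq:A}. Every active nonexceptional pair satisfies
\begin{equation}\label{eq:line}
\sigma_ra+\psi(b)\le s.
\end{equation}
We will construct a convex nondecreasing function $g:(-\infty,1]\to[0,1]$, vanishing on $(-\infty,0]$, with two properties:
\begin{itemize}
\item[(i)] \eqref{eq:line} implies $Q(a)\ge g(1-Q(b))$;
\item[(ii)] if $\eps',\delta'>0$, $\eps'+\delta'<1$ and $\eps'\ge g(1-\delta')$, then $\Lambda(\eps',\delta')\le s$.
\end{itemize}
Given such a function, every nonexceptional pair satisfies $\alpha+4\eta\ge g(1-\beta-4\eta)$. For active pairs this follows from (i). For the others, either the left side exceeds $1$ or the right side is $0$. Taking expectations and using Jensen's inequality and~\eqref{eq:means}, we get
\[
\eps+5\eta\ge g(1-\delta-5\eta).
\]
By (ii) and~\eqref{eq:stable}, $\Lambda(\eps,\delta)\le s+c/n$. This is the upper bound on $\log M^*$ in~\eqref{eq:main}. It remains to construct $g$.

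\subsubsection{The case $\sigma_e>0$}
Define
\[
h(t)=Q\Bigl(\frac{s-\sigma_eQ^{-1}(1-t)}{\sigma_r}\Bigr),\qquad h(0)=0,\quad h(1)=1.
\]
Then~\eqref{eq:line} says that $Q(a)\ge h(1-Q(b))$. With $z=Q^{-1}(1-t)$,
\begin{equation}\label{eq:hprime}
h'(t)=\frac{\sigma_e}{\sigma_r}\,\frac{\phi((s-\sigma_ez)/\sigma_r)}{\phi(z)}.
\end{equation}
Because $\sigma_e<\sigma_r$, $\log h'$ is a strictly convex quadratic in $z$. So $h$ is strictly concave on an interval $[0,t_1]$ and strictly convex on $[t_1,1]$, and $h'(t)\to\infty$ as $t\to1$. The function $th'(t)-h(t)$ is therefore negative on $(0,t_1]$ and increases to $+\infty$ on $[t_1,1)$. Let $t_0\in(t_1,1)$ be its zero. The ratio $h(t)/t$ strictly decreases before $t_0$ and strictly increases after it. Put
\[
g(t)=t\,h(t_0)/t_0\quad(0\le t\le t_0),\qquad g(t)=h(t)\quad(t_0\le t\le1).
\]
This function is convex and $g\le h$, which gives (i). For (ii), let $t=\max(t_0,1-\delta')$. The hypothesis reads $\eps't/(1-\delta')\ge h(t)$. Equivalently, the bracket defining $\Lambda(\eps',\delta')$ is at most $s$ at $v=1-t$.

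\subsubsection{The case $\sigma_e=0$}
Put $g(t)=tQ(s/\sigma_r)$ for $t\ge0$. Property (ii) holds because $\Lambda(\eps',\delta')=\sigma_rQ^{-1}(\eps'/(1-\delta'))$. For (i), \eqref{eq:line} gives $a\le s/\sigma_r+(b^-)^2/(2\gamma)$. The hazard rate $\phi(u)/Q(u)$ is at most $1+\max(u,0)$, hence at most $\gamma$ for $u\le a$. Therefore
\[
Q(a)\ge Q(s/\sigma_r)\exp\bigl(-(b^-)^2/2\bigr)\ge Q(s/\sigma_r)\,(1-Q(b)).
\]
This completes the converse.

\begin{proof}[Proof of Corollary~\ref{cor}]
Form $h$ with $s=\sigma_rQ^{-1}(\eps)+\sigma_eQ^{-1}(\delta)$, so that $h(1-\delta)=\eps$. The bracket in~\eqref{eq:Lambda} is less than $s$ at $v=1-t$ exactly when $h(t)/t<h(1-\delta)/(1-\delta)$. Such a $t>1-\delta$ exists if and only if $1-\delta<t_0$, that is, $(1-\delta)h'(1-\delta)<\eps$. By~\eqref{eq:hprime}, this is the negation of~\eqref{eq:cond}.

For $\eps\le1/2$ we have $\eps/\phi(Q^{-1}(\eps))\le\sqrt{\pi/2}$, so~\eqref{eq:cond} holds for all small $\delta$, uniformly in $\eps$. The remainder in~\eqref{eq:main} is then $O(\log n+Q^{-1}(\eps_n)^2+Q^{-1}(\delta_n)^2)$. Both quantiles are nonnegative and $o(\sqrt n)$, and the second tends to infinity. This gives~\eqref{eq:md}.
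\end{proof}

\subsection{Achievability}\label{sec:ach}

The next lemma mixes a protected code, an unprotected code, and silence. Its proof combines threshold decoding with soft covering, as in~\cite{hayashi06,ysp}. It holds for any $\eta\le1/(8n)$.

\begin{lemma}\label{lem:code}
Let $n>n_t$, $K_1,K_2\in\cK_{P'}$ and $\eps_1,\eps_2,\delta_1\in[\eta,1-\eta]$. Let $\pi_1,\pi_2\ge0$ with $\pi_1+\pi_2\le1$. Suppose that, for a sufficiently large constant $c$,
\begin{align}
\log M&\le nR_-(K_1)-\sqrt{nV_r(K_1)}\,Q^{-1}(\eps_1)-\sqrt{nV_e(K_1)}\,Q^{-1}(\delta_1)-c\ell&&\text{if }\pi_1>0,\label{eq:mode1}\\
\log M&\le nI_r(K_2)-\sqrt{nV_r(K_2)}\,Q^{-1}(\eps_2)-c\ell&&\text{if }\pi_2>0.\label{eq:mode2}
\end{align}
Then there is a code with $M$ messages that, for each message, sends with probability $\pi_j$ a codeword with $xx^\dagger\preceq nK_j$ $(j=1,2)$ and otherwise sends $0$. It meets the maximal criterion with error probability and leakage at most
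\[
1-\pi_1(1-\eps_1)-\pi_2(1-\eps_2)+\eta\qquad\text{and}\qquad\pi_1\delta_1+\pi_2+\eta.
\]
\end{lemma}

\begin{proof}
Modes with $\pi_j=0$ are omitted. Let $P_j$ be the law of i.i.d.\ $\CN(0,K_j)$ columns, conditioned on
\[
(n-1)K_j\preceq xx^\dagger\preceq nK_j.
\]
By Appendix~\ref{app:shell}, this event has probability at least $1/\Gamma$, where $\Gamma=cn^{n_t^2}$. Lemma~\ref{lem:gauss} applies to every such $x$ with $K=K_j$. Let
\[
\log\theta=nI_e(K_1)+\sqrt{nV_e(K_1)}\,Q^{-1}(\delta_1)+c_1\ell,\qquad L_1=\lceil256\,\theta/\eta^2\rceil,\qquad L_2=1,
\]
where $c_1\ge1$ is at least the constant of Lemma~\ref{lem:gauss}. Since $V_e\le2I_e$, we have $nI_e-\sqrt{2\ell nV_e}\ge-\ell$. Hence $\theta\ge1$ and $\log L_1\le\log\theta+c\ell$.

For each of $2M$ messages, draw $L_j$ codewords from $P_j$ for each $j$, all independently. The encoder selects mode $j$ with probability $\pi_j$ and sends a uniformly chosen codeword of that mode and message.

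\emph{Reliability.} A mode-$j$ codeword $x$ \emph{passes} if $\imath_{K_j}(x;Y_r)>\tau_j\triangleq\log(32ML_j\Gamma/\eta)$. The decoder outputs a message if it is the only one with a passing codeword. By~\eqref{eq:mode1}, \eqref{eq:mode2} and Lemma~\ref{lem:gauss}, any transmitted mode-$j$ codeword fails to pass with probability at most $\eps_j+\eta/2$.

For every fixed output $y$, the function $\exp\imath_{K_j}(\cdot\,;y)$ has mean one under the unconditioned Gaussian law. So an independent draw from $P_j$ passes with probability at most $\Gamma\exp(-\tau_j)$. Let $f_w$ be the probability, given the codebook, that a codeword of another message passes when $w$ is sent. The union bound gives $\E f_w\le\eta/8$, so $\Pr(f_w>\eta/2)\le1/4$.

\emph{Secrecy.} For the eavesdropper's channel put $\bar p(z|x)=p(z|x)1\{p(z|x)\le\theta q_{K_1}(z)\}$. Let $\nu$ be the mean of $\bar p(\cdot|x)$ under $P_1$, and let $\nu_w$ be its average over the mode-1 codewords of $w$. Lemma~\ref{lem:gauss} gives $\int\nu\ge1-\delta_1-\eta/2$. The variance of $\nu_w(z)$ is at most $\theta q_{K_1}(z)\nu(z)/L_1$. Thus
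\[
\E\|\nu_w-\nu\|_1\le\sqrt{\theta/L_1}\int\sqrt{q_{K_1}\nu}\le\eta/16,
\]
and $\Pr(\|\nu_w-\nu\|_1>\eta/4)\le1/4$.

Some codebook therefore has $M$ messages with $f_w\le\eta/2$ and $\|\nu_w-\nu\|_1\le\eta/4$. Keep only these. The error bound follows. In mode 1, the eavesdropper's densities for two kept messages $w,w'$ dominate $\nu_w$ and $\nu_{w'}$, so their distance is at most $1-\int\min(\nu_w,\nu_{w'})\le\delta_1+\eta$. Mode 2 contributes at most $\pi_2$ to the leakage, and silence contributes nothing.
\end{proof}

To finish the proof of Theorem~\ref{thm:main}, put $\eps'=\eps-2\eta$ and $\delta'=\delta-2\eta$. Choose $v\in(0,\delta']$ that attains the infimum defining $\Lambda(\eps',\delta')$ to within $1/n$. Apply Lemma~\ref{lem:code} with $K_1=\bar K$, $K_2=K_0$ and
\[
\pi_1=\frac{1-\delta'}{1-v},\quad\pi_2=1-\pi_1,\quad\eps_1=\frac{\eps'}{\pi_1},\quad\delta_1=\max(v,\eta),\quad\eps_2=\eta.
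\]
The error probability is at most $\eps'+2\eta=\eps$, and the leakage is at most $1-\pi_1(1-v)+2\eta=\delta$. By~\eqref{eq:stable}, condition~\eqref{eq:mode1} holds whenever
\begin{equation}\label{eq:ach}
\log M\le nC-\sqrt n\,\Lambda(\eps,\delta)-c\ell.
\end{equation}
So does~\eqref{eq:mode2}, after enlarging $c$, because $\sqrt n\,|\Lambda|+\sigma_0\sqrt{2n\ell}\le c\sqrt{n\ell}\le n(C_0-C)+c\ell$. Rounding $M$ down costs at most $\log2$. If the right side of~\eqref{eq:ach} is negative, the lower bound on $\log M^*$ is trivial. This covers $n\le n_t$ once $c$ is large. Theorem~\ref{thm:main} is proved.\hfill$\square$

\section{The Remaining Regimes and the Expected Power Constraint}\label{sec:rest}

In this section $\eps,\delta\in(0,1)$ are fixed, constants may depend on them, $n$ is large, and $\eta=1/(8n)$.

\subsection{Extreme Channels and Large Tolerances}

\begin{thm}\label{thm:rest}
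\begin{itemize}
\item[(a)] If $C=0$ and $\eps+\delta<1$, then $M^*\le1/(1-\eps-\delta)$.
\item[(b)] If $C=C_0$, then $\log M^*=nC_0-\sqrt n\,\sigma_0Q^{-1}(\eps)+O(\log n)$.
\item[(c)] If $C<C_0$ and $\eps+\delta>1$, then
\[
\log M^*=nC_0-\sqrt n\,\sigma_0Q^{-1}\Bigl(\frac{\eps+\delta-1}\delta\Bigr)+O(\log n).
\]
\end{itemize}
\end{thm}

Parts (a) and (b) are essentially standard and are included to complete the picture.

\begin{proof}
(a) Since $A_r\preceq A_e$, the eavesdropper can simulate the receiver. It guesses $w$ with probability at least $1-\eps$, whereas under $P_wP_{Y_e}$ it would succeed with probability $1/M$. So $1-\eps\le\delta+1/M$.

(b) Here $I_e(\bar K)=0$ and $\bar K=K_0$, so $H_ex=0$ whenever $xx^\dagger\preceq nK_0$. Lemma~\ref{lem:code} with $\pi_2=1$, $K_2=K_0$ and $\eps_2=\eps-\eta$ gives codes with no leakage. Conversely, put $s=(nC_0-\log M+c\ell)/\sqrt n$. By~\eqref{eq:B}, outside a set of probability $\eta$,
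\begin{equation}\label{eq:p2p}
\alpha+4\eta\ge Q(s/\sigma_0).
\end{equation}
Taking expectations gives the result.

(c) For achievability use Lemma~\ref{lem:code} with $\pi_1=0$, $\pi_2=\delta-\eta$, $K_2=K_0$ and $\eps_2=1-(1-\eps+\eta)/\pi_2$.

For the converse we may assume $\log M\ge n(C+C_0)/2$. Choose $\tilde A$ as in Lemma~\ref{lem:enh} if $C>0$, and $\tilde A=A_e+t\bI$ with $t>0$ small if $C=0$. Then $\max_{\cK_P}(\tilde I-I_e)<(C+C_0)/2$. By Lemma~\ref{lem:codeword}, no nonexceptional pair is active. Together with~\eqref{eq:p2p}, this shows that outside a set of probability $2\eta$,
\[
1-\alpha\le\bigl(1-Q(s/\sigma_0)\bigr)\beta+8\eta.
\]
By~\eqref{eq:means}, $1-\eps\le(1-Q(s/\sigma_0))\delta+11\eta$. Solving for $s$ completes the proof.
\end{proof}

\subsection{Expected Power}\label{sec:expected}

The power constraint in~\cite{kw} is $\E\|X\|^2\le nP$. It has the same capacity as the almost sure constraint, but the strong converse fails, because the sender can save power by staying silent. Let $\bar M^*$ be the optimal number of messages under this constraint.

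Suppose that $C>0$ and $\eps+\delta<1$. As functions of the power, $C$ and $C_0$ are continuous, strictly increasing and zero at the origin, and $C\le C_0$. So there are unique $P_1\ge P_2>0$ and $R$ with
\begin{equation}
C(P_1)=C_0(P_2)=R,\qquad(1-\eps-\delta)P_1+\delta P_2=P.
\end{equation}
In this subsection $\bar K,\sigma_r,\sigma_e,\lambda$ are evaluated at power $P_1$, and $K_0,\sigma_0,\lambda_0$ at power $P_2$. Put
\begin{equation}
\omega_1=\frac{1-\eps-\delta}\lambda,\qquad\omega_2=\frac\delta{\lambda_0},\qquad\Theta=\frac{\omega_1(\sigma_r+\sigma_e)+\omega_2\sigma_0}{\omega_1+\omega_2}.
\end{equation}

\begin{thm}\label{thm:expected}
If $C>0$ and $\eps+\delta<1$, then
\[
\log\bar M^*(n,\eps,\delta)=nR-\Theta\sqrt{n\log n}+O(\sqrt n).
\]
\end{thm}

As $\eps,\delta\to0$, the rate $R$ decreases to the secrecy capacity $C(P)$. For the scalar channel with no eavesdropper, the expansion reduces to that of Yang, Caire, Durisi and Polyanskiy~\cite{ycdp}.

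\begin{proof}
Let $P'=2P_1$ and $\kappa=\sqrt{(\log n)/n}$. For a rate backoff $\Delta=O(\kappa)$, define
\[
p_1=P_1+\frac{(\sigma_r+\sigma_e)\kappa-\Delta}\lambda,\qquad p_2=P_2+\frac{\sigma_0\kappa-\Delta}{\lambda_0}.
\]
Then
\begin{equation}\label{eq:budget}
(1-\eps-\delta)p_1+\delta p_2=P+(\omega_1+\omega_2)(\Theta\kappa-\Delta).
\end{equation}
If $P_1=P_2$, the differentiable functions $C\le C_0$ touch at $P_1$. In that case $\lambda=\lambda_0$, $\sigma_e=0$ and $\sigma_r=\sigma_0$, so $p_1=p_2$. Otherwise $p_1>p_2$ for large $n$.

\emph{Achievability.} Apply Lemma~\ref{lem:code} with $\eps_1=\eps_2=\delta_1=Q(\sqrt{\log n})\le n^{-1/2}$ and
\[
\pi_1=1-\eps-\delta+\frac4{\sqrt n},\quad\pi_2=\delta-\frac2{\sqrt n},\quad K_1=\frac{p_1+n^{-1/2}}{P_1}\bar K,\quad K_2=\frac{p_2+n^{-1/2}}{P_2}K_0.
\]
The error probability is at most $\eps$ and the leakage is at most $\delta$. Rescaling the covariances changes each $\sqrt V$ by $O(\kappa)$. So, by the last statement of Lemma~\ref{lem:enh}, conditions~\eqref{eq:mode1} and~\eqref{eq:mode2} hold for $\log M\le n(R-\Delta)$. The expected power exceeds~\eqref{eq:budget} by $O(n^{-1/2})$. It is therefore at most $P$ when $\Delta=\Theta\kappa+c/\sqrt n$ with $c$ large.

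\emph{Converse.} Let $\Delta=\max(R-\frac1n\log M,0)$. We may assume $\Delta\le\Theta\kappa$. For every fixed $\zeta>0$ and all large $n$,
\begin{equation}\label{eq:tail}
u/\sqrt n\ge\kappa-2/\sqrt n-\zeta Q(u)\qquad\text{for all }|u|\le\sqrt{2\ell}.
\end{equation}
This is trivial if $u\ge\sqrt{\log n}-2$. Otherwise $Q(u)\ge\phi(\sqrt{\log n}-1)$, which has order $\exp(\sqrt{\log n})/\sqrt n\gg\kappa$. When $\sigma_e=0$ we also have $\psi(b)/\sqrt n\ge-\zeta Q(b)$, since the left side is $O(\kappa)$ and vanishes unless $Q(b)>1/2$.

Use these bounds in~\eqref{eq:A} at power $P_1$ and in~\eqref{eq:B} at power $P_2$. For any fixed $\zeta>0$, outside a set of probability $2\eta$, every pair with $\|x\|^2\le nP'$ and $\alpha\le1-4\eta$ satisfies
\begin{align}
\|x\|^2/n&\ge p_2-\zeta\alpha-c/\sqrt n,\label{eq:pow2}\\
\|x\|^2/n&\ge p_1-\zeta(\alpha+\beta)-c/\sqrt n\qquad\text{if also }\beta\le1-4\eta.\label{eq:pow1}
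\end{align}
Choose $\zeta<P_2$, and also $\zeta<P_1-P_2$ if $P_1>P_2$. We claim that every pair outside that set satisfies
\begin{equation}\label{eq:pow}
\|x\|^2/n\ge p_1-\alpha p_1-\beta(p_1-p_2)-c/\sqrt n.
\end{equation}
This is trivial if $\|x\|^2>nP'$ or $\alpha>1-4\eta$. Otherwise it follows from~\eqref{eq:pow2} when $P_1=P_2$ or $\beta>1-4\eta$, and from~\eqref{eq:pow1} in the remaining case.

Taking expectations in~\eqref{eq:pow} and using~\eqref{eq:means} gives $P\ge(1-\eps-\delta)p_1+\delta p_2-c/\sqrt n$. By~\eqref{eq:budget}, $\Delta\ge\Theta\kappa-c/\sqrt n$. In particular $\Delta>0$, so $\log M=n(R-\Delta)$, and the bound follows.
\end{proof}

\appendices

\section{Proof of Lemma~\ref{lem:enh}}\label{app:enh}

The gradient of $I_A$ at $K$ is $G_A(K)=A(\bI+KA)^{-1}$. It satisfies
\begin{equation}\label{eq:GB}
K^{1/2}G_A(K)K^{1/2}=B(\bI+B)^{-1},\qquad B=K^{1/2}AK^{1/2}.
\end{equation}
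For fixed $K$, the map $A\mapsto G_A(K)$ is a homeomorphism from the positive semidefinite cone onto $\{G\succeq0:K^{1/2}GK^{1/2}\prec\bI\}$, with inverse $G\mapsto G(\bI-KG)^{-1}$. For $A\succ0$ it is $(A^{-1}+K)^{-1}$. Hence the map and its inverse preserve $\preceq$ and $\prec$ on positive definite matrices. They do so in general, by continuity for $\preceq$, and by inserting an intermediate positive definite matrix for $\prec$.

Let $G_r$ and $G_e$ be the gradients of $I_r$ and $I_e$ at $\bar K$. The Karush--Kuhn--Tucker conditions give $\lambda\ge0$ and $\Psi\succeq0$ with
\[
G_r+\Psi=G_e+\lambda\bI,\qquad\Psi\bar K=0,\qquad\lambda(\tr\bar K-P)=0.
\]
If $\lambda=0$, then $G_r\preceq G_e$, so $A_r\preceq A_e$ and $C=0$. Thus $\lambda>0$ and $\tr\bar K=P$.

Put $\tilde G=G_r+\Psi$. Then $\bar K^{1/2}\tilde G\bar K^{1/2}=\bar K^{1/2}G_r\bar K^{1/2}\prec\bI$, so $\tilde G=G_{\tilde A}(\bar K)$ for some $\tilde A$. The relations $\tilde G\succeq G_r$ and $\tilde G\succ G_e$, together with~\eqref{eq:GB}, give~\eqref{eq:enh}.

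The function $\tilde I-I_e$ has value $C$ and gradient $\lambda\bI$ at $\bar K$. At any $K\succeq0$ the matrix $E=G_{\tilde A}(K)-G_{A_e}(K)$ is positive definite, and the second derivative in a Hermitian direction $F$ is
\[
-\tr(EFEF)-2\tr\bigl(EF\,G_{A_e}(K)F\bigr)\le-\lambda_{\min}(E)^2\|F\|^2.
\]
By compactness, $\lambda_{\min}(E)$ is bounded away from zero on $\cK_{P'}$. This proves~\eqref{eq:quad}, and with it the uniqueness of $\bar K$.

By~\eqref{eq:enh}, $\bar K^{1/2}A_r\bar K^{1/2}\succeq\bar K^{1/2}A_e\bar K^{1/2}$. The two matrices differ because $C>0$, so $\sigma_r>\sigma_e$. The expansion of $R_-(t\bar K)$ follows from $\tr((G_r-G_e)\bar K)=\lambda P$. It bounds the capacity at nearby powers from below, while~\eqref{eq:quad} bounds it from above. Hence $dC/dP=\lambda$.

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}

We use the following consequence of the Koml\'os--Major--Tusn\'ady theorem.

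\begin{fact}[\cite{kmt}]\label{fact:kmt}
Let $S_k$ be a sum of $k$ i.i.d.\ variables with mean $0$, variance $1$ and a finite moment generating function near $0$. There are constants $c_1,c_2,c_3>0$, depending only on the common law, and a coupling with a standard normal $\xi$ such that $\Pr(|S_k-\sqrt k\,\xi|>c_1\log k+u)\le c_2\exp(-c_3u)$ for all $u\ge0$.
\end{fact}

Rotate the outputs so that $HKH^\dagger$ is diagonal, with entries $\mu_j$. Row $j$ of $Hx$ then has squared norm $s_j^2=n\mu_j+O(1)$, so $s_j=\sqrt{n\mu_j}+O(1)$. The noise rows are independent, and $q_K$ is a product of unitarily invariant densities of the rows. We may therefore rotate each row separately so that its signal is $(s_j,0,\dots,0)$. This gives
\[
\imath_K(x;Y)=nI_A(K)+\sum_j\frac{s_j^2-n\mu_j+2s_j\operatorname{Re}Z_{j1}+\mu_j\sum_{t=1}^n(1-|Z_{jt}|^2)}{1+\mu_j}.
\]
Apply Fact~\ref{fact:kmt} to $\sum_{t\ge2}(1-|Z_{jt}|^2)$, independently for each $j$. We obtain standard normal variables $\xi_j$ that are independent of one another and of all the $Z_{j1}$. The sum over $j$ equals
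\[
\sqrt n\sum_j\frac{2\sqrt{\mu_j}\operatorname{Re}Z_{j1}+\mu_j\xi_j}{1+\mu_j},
\]
up to an error bounded by a constant times $1+\sum_j(|Z_{j1}|^2+|\xi_j|)$ plus the coupling errors. This error exceeds $c\ell$ with probability at most $\eta/2$. The displayed variable is centered Gaussian with variance $n\sum_j(2\mu_j+\mu_j^2)/(1+\mu_j)^2=nV_A(K)$.

\section{Probability of the Covariance Shell}\label{app:shell}

Let $K$ have rank $k\ge1$; the case $K=0$ is trivial. Write $K=SS^\dagger$ with $S$ of full column rank, and $x=Sg$, where $g$ is a $k\times n$ matrix of i.i.d.\ $\CN(0,1)$ entries. The Wishart matrix $W=gg^\dagger/n$ has density proportional to $(\det W)^{n-k}\exp(-n\tr W)$ on $W\succ0$.

The set $\{(1-1/n)\bI\preceq W\preceq\bI\}$ has volume a constant times $n^{-k^2}$. On it, the unnormalized density is at least $\exp(-k-nk)$. Since $\det W\exp(-\tr W)\le\exp(-k)$, the normalizing integral is at most $\exp(-k(n-k))\int_{W\succ0}\exp(-k\tr W)\,dW$, and the last integral is finite. So the set has probability at least $n^{-k^2}/c$. On this set, $(n-1)K\preceq xx^\dagger\preceq nK$.

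\begin{thebibliography}{99}
\bibitem{wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, 1975.
\bibitem{ck} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.
\bibitem{kw} A. Khisti and G. Wornell, ``The MIMOME channel,'' in \emph{Proc. Allerton Conf.}, 2007, arXiv:0710.1325. Journal version: \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010, arXiv:1006.5879.
\bibitem{oh} F. Oggier and B. Hassibi, ``The secrecy capacity of the MIMO wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{ls} T. Liu and S. Shamai, ``A note on the secrecy capacity of the multiple-antenna wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{hayashi09} M. Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
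\bibitem{ppv} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{tb} V. Y. F. Tan and M. R. Bloch, ``Information spectrum approach to strong converse theorems for degraded wiretap channels,'' arXiv:1406.6758.
\bibitem{htw} M. Hayashi, H. Tyagi, and S. Watanabe, ``Strong converse for a degraded wiretap channel via active hypothesis testing,'' in \emph{Proc. Allerton Conf.}, 2014.
\bibitem{gw} E. Graves and T. F. Wong, ``Inducing information stability and applications thereof to obtaining information theoretic necessary conditions directly from operational requirements,'' arXiv:1806.05589.
\bibitem{tw} H. Tyagi and S. Watanabe, ``Strong converse using change of measure arguments,'' arXiv:1805.04625.
\bibitem{ysp} W. Yang, R. F. Schaefer, and H. V. Poor, ``Wiretap channels: Nonasymptotic fundamental limits,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, pp.~4069--4093, 2019.
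\bibitem{yag} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Non-asymptotic output statistics of random binning and its applications,'' in \emph{Proc. IEEE ISIT}, 2013.
\bibitem{lb} L. Luzzi and V. Bioglio, ``Finite-blocklength performance of polar wiretap codes under a total variation secrecy constraint,'' arXiv:2603.28109.
\bibitem{wss} H. Weingarten, Y. Steinberg, and S. Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{mukherjee} A. Mukherjee, V. Kumar, E. Jorswieck, B. Ottersten, and L.-N. Tran, ``On the optimality of the stationary solution of secrecy rate maximization for MIMO wiretap channel,'' arXiv:2105.11415.
\bibitem{lvv} J. Liu, R. van Handel, and S. Verd\'u, ``Second-order converses via reverse hypercontractivity,'' arXiv:1812.10129.
\bibitem{tan26} V. Y. F. Tan, ``Second-order asymptotics for the scalar Gaussian broadcast channel,'' arXiv:2611.01583.
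\bibitem{borell} C. Borell, ``Positivity improving operators and hypercontractivity,'' \emph{Math. Z.}, vol.~180, 1982.
\bibitem{mos} E. Mossel, K. Oleszkiewicz, and A. Sen, ``On reverse hypercontractivity,'' \emph{Geom. Funct. Anal.}, vol.~23, 2013.
\bibitem{vh} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\bibitem{hayashi06} M. Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{ycdp} W. Yang, G. Caire, G. Durisi, and Y. Polyanskiy, ``Optimum power control at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{kmt} J. Koml\'os, P. Major, and G. Tusn\'ady, ``An approximation of partial sums of independent RV's, and the sample DF. II,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~34, 1976.
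\end{thebibliography}

\end{document}
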